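# Existence of lattices in filtered isocrystals

Claude

*Autonomous unpublished manuscript*

## 0 – Statement of the results

Let $F$ be a finite extension of $\mathbf Q_p$, with uniformizer $\pi$ and residue field $\mathbf F_q$. Let $k\supset\mathbf F_q$ be a perfect field and put $L=F\otimes_{W(\mathbf F_q)}W(k)$. We write $O_L$ for the ring of integers of $L$, $v$ for the valuation with $v(\pi)=1$, and $\sigma$ for the Frobenius of $L$ over $F$. An *isocrystal* is a finite-dimensional $L$-vector space $D$ with a $\sigma$-linear bijection $\varphi$. The sum of its slopes is denoted $t_N(D)$.

Filtrations are decreasing, exhaustive, separated and indexed by $\mathbf Q$. A *filtered isocrystal* will mean an isocrystal with an ordered family $\mathcal F_1,\dots,\mathcal F_m$ of filtrations, where $m\ge0$. It is *integral* if all the jumps are integers. For a sub-isocrystal $D'$, let $t(\mathcal F_j,D')$ be the sum, with multiplicities, of the jumps of the filtration induced on $D'$, and put
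$$\deg D'=\sum_j t(\mathcal F_j,D')-t_N(D').$$
We call $D$ *admissible* if $\deg D=0$ and $\deg D'\le0$ for every $D'$.

Let $d=\dim D$, and let $(\mathbf R^d)_+$ be the set of decreasing $d$-tuples. For $\delta\in(\mathbf R^d)_+$, let $\delta_{[r]}$ be the sum of its $r$ smallest entries, and let $|\delta|=\delta_{[d]}$. The usual order is given by $\delta\ge\delta'$ if $\delta_{[r]}\le\delta'_{[r]}$ for all $r$, with equality for $r=d$. Let $\lambda(D)\in(\mathbf Q^d)_+$ be the vector formed by the negatives of the Harder–Narasimhan slopes of $D$ for the function $\deg$. Thus
$$\delta\ge\lambda(D)\iff |\delta|=-\deg D\ \text{ and }\ \delta_{[\dim D']}\le-\deg D'\ \text{ for all }D'.\tag{0.1}$$
If $m=0$, then $\lambda(D)$ is the Newton vector. For any $m$, admissibility means that $\lambda(D)=0$.

Suppose $D$ is integral. For an $O_L$-lattice $M\subset D$ put
$$M+\mathcal F=\sum_i\pi^{-i}(\mathcal F^i\cap M),\qquad \Phi(M)=\varphi(M+\mathcal F_1+\dots+\mathcal F_m),\tag{0.2}$$
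where the operations are performed from left to right. The *defect* of $M$ is the element $\delta\in(\mathbf Z^d)_+$ for which $M$ has a basis $(e_i)$ such that $(\pi^{\delta_i}e_i)$ is a basis of $\Phi(M)$. A lattice of defect $0$ is called *strongly divisible*.

**Theorem 1.** *Suppose that $k$ is algebraically closed. Let $D$ be an integral filtered isocrystal of dimension $d$, and let $\delta\in(\mathbf Z^d)_+$. Then $D$ contains a lattice of defect $\delta$ if and only if $\delta\ge\lambda(D)$. For $\delta=0$ this holds over every perfect field $k$.*

**Remarks.** 1) For $m=0$, the theorem is Mazur's inequality [Ka] together with its converse, due to Fontaine–Rapoport [FR] and Kottwitz–Rapoport [KR]. For $m=1$ and $\delta=0$ it is Laffaille's theorem [L].

2) Allowing several filtrations takes care of ramification. Let $K/\mathbf Q_p$ be finite, with residue degree $f$ and uniformizer $\pi_K$, and suppose that $F$ contains all the conjugates of $K$. A filtered $\varphi$-module over $K$ with coefficients in $F$ amounts to an $F$-vector space with a linear automorphism $\varphi^f$ and $[K:\mathbf Q_p]$ filtrations (cf. [BM], §3.1). If the jumps are multiplied by $v(\pi_K)$, weak admissibility becomes admissibility in our sense, with $L=F$. The case $\delta=0$ is therefore a lattice criterion for weak admissibility over any such $K$.

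It is observed in [FR], §3 b), that Laffaille's way of turning a lattice into a strongly divisible one respects neither tensor products nor duals. This can be repaired by allowing norms in place of lattices.

A *norm* on $D$ is a function $x:D\to\mathbf R\cup\{\infty\}$, finite away from $0$, such that $x(au)=v(a)+x(u)$ and $x(u+u')\ge\min(x(u),x(u'))$. The integer-valued norms correspond to lattices, by $M=\{x\ge0\}$. A basis $(e_i)$ *splits* $x$ if $x(\sum a_ie_i)=\min(v(a_i)+x(e_i))$.

Any two norms $x,y$ are split by a common basis. We let $\operatorname{inv}(x,y)\in(\mathbf R^d)_+$ be the rearrangement of the numbers $x(e_i)-y(e_i)$. The Euclidean length of $\operatorname{inv}$ makes the set $\mathcal N(D)$ of norms a complete CAT(0) space, the extended building of $GL(D)$ [BT]. Its geodesics are given by linear interpolation in a common splitting basis.

For a filtration $\mathcal F$, let $x+\mathcal F$ be the smallest norm that is $\ge x+i$ on $\mathcal F^i$ for every $i$. Put $(\varphi x)(u)=x(\varphi^{-1}u)$. Then (0.2) extends to a map $\Phi:\mathcal N(D)\to\mathcal N(D)$, and the defect of $x$ is $\operatorname{inv}(x,\Phi x)$.

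**Theorem 2.** *Let $k$ be any perfect field. If $D$ is admissible, its strongly divisible norms form a non-empty closed convex subset of $\mathcal N(D)$. Let $r$ be the nearest-point projection onto this subset. If $x,x'$ are norms on admissible filtered isocrystals with the same $m$, then*
$$r(x\oplus x')=r(x)\oplus r(x'),\qquad r(x\otimes x')=r(x)\otimes r(x'),\qquad r(x^*)=r(x)^*.$$
*The map $r$ also commutes with exterior powers, symmetric powers and isomorphisms.*

We now pass to groups. Let $G$ be a reductive group scheme over $O_F$, with connected fibres. Fix a maximal torus and a Borel subgroup $T\subset B$. Let $\mathfrak a=X_*(T)\otimes\mathbf R$, let $\mathfrak a_+$ be the dominant chamber, and let $w_0$ be the longest element of the Weyl group. We write $\bar\delta$ for the average of the $\sigma$-orbit of $\delta\in\mathfrak a$. We write $\delta\ge\delta'$ if $\delta-\delta'$ is a non-negative combination of positive coroots.

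A rational element $\mu\in\mathfrak a$ defines a filtration $\mathcal F_\mu$ on $V\otimes L$ for every representation $V$ of $G_F$: the step $\mathcal F_\mu^i$ is the sum of the weight spaces with $\langle\chi,\mu\rangle\ge i$. A *$G$-filtration of type $\mu$* is a translate $g\mathcal F_\mu$ with $g\in G(L)$.

Let $b\in G(L)$, and let $\mathcal F_1,\dots,\mathcal F_m$ be $G$-filtrations of types $\mu_1,\dots,\mu_m$. Each $V$ gives a filtered isocrystal $D_V=V\otimes L$, with $\varphi=b\sigma$. There is a $\sigma$-invariant $\lambda\in\mathfrak a_+$ such that the entries of $\lambda(D_V)$ are the numbers $\langle\chi,\lambda\rangle$, with $\chi$ running over the weights of $V$ (Lemma 2.1). Formula (0.2) defines a self-map $\Phi$ of the extended building $\mathcal B$ of $G_L$, and every $x\in\mathcal B$ has a defect $\operatorname{inv}(x,\Phi x)\in\mathfrak a_+$ (see §2).

**Theorem 3.** *Suppose that $k$ is algebraically closed, and let $\delta\in\mathfrak a_+$ be rational. Then $\mathcal B$ contains a point of defect $\delta$ if and only if $\bar\delta\ge\lambda$.*

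For $G$ split, let $\kappa:G(L)\to\pi_1(G)$ be the Kottwitz homomorphism, and let $\mu^\natural=\kappa(\mu(\pi))$. The next theorem concerns the integral form of Theorem 3, about which a question is raised in [FR], §3 a).

**Theorem 4.** *Suppose that $k$ is algebraically closed and that $G$ is split and semisimple.*

*(i) Suppose that the $\mu_j$ and $\delta\in\mathfrak a_+$ lie in $X_*(T)$, that $\delta\ge\lambda$, and that $\delta^\natural=\kappa(b)-\sum\mu_j^\natural$. Then $\mathcal B$ contains a vertex of defect $\delta$.*

*(ii) Let $x$ be any vertex of $\mathcal B$, and let $\mu\in X_*(T)$ be dominant and regular. There are $b\in G(L)$ with $\kappa(b)=\mu^\natural$ and a $G$-filtration of type $\mu$ such that $\lambda=0$ and $x$ is the only point of defect $0$.*

For $m=0$, the vertex in (i) can be taken hyperspecial, by work of Wintenberger [W] and Gashi [G]; see [H] for parahoric level. Part (ii) shows that this fails as soon as a filtration is present.

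The closest earlier work is that of Cornut [C1], who obtained the cases $m=0$ and $(m,\delta)=(1,0)$ of Theorem 3 from a fixed point theorem for buildings. Our proofs combine Laffaille's iteration with the generic filtrations of [FR]. Composites of the operations $x\mapsto x+\mathcal F$, and the passage from a fixed point to a fixed vertex, are used by Kapovich, Leeb and Millson in their study of polygons [KLM]. Faltings [Fa] adapted Laffaille's method to several filtrations.

These results settle the lattice questions stated above, but they fall short of the deepest problem attached to [FR]. That problem is the conjecture of Schneider and Teitelbaum [ST], according to which, for every split group, the inequality of [FR] is also the condition for an invariant norm on the corresponding locally algebraic representation. We do not prove it.

## 1 – Proofs of Theorems 1 and 2

A norm $x$ and a filtration $\mathcal F$ are split by a common basis $(e_i)$. If $e_i$ has jump $f_i$, the same basis splits $x+\mathcal F$, and
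$$(x+\mathcal F)(e_i)=x(e_i)+f_i.\tag{1.1}$$
In particular, $\operatorname{inv}(x+\mathcal F,x)$ is the type of $\mathcal F$. We shall use three formal properties.

(a) If $x\le y$, then $\Phi x\le\Phi y$. Moreover $\Phi(x+c)=\Phi x+c$ for $c\in\mathbf R$.

(b) If $D'$ is a sub-isocrystal, then $\Phi(x|_{D'})\le(\Phi x)|_{D'}$.

(c) We have $|\operatorname{inv}(x,\Phi x)|=-\deg D$. Hence, if $\deg D=0$, either of the inequalities $x\le\Phi x$ and $\Phi x\le x$ forces $x=\Phi x$.

The first two follow from the definition of $x+\mathcal F$ as a smallest norm. The third follows from (1.1) by passing to determinants.

**Lemma 1.1.** *The defect $\delta$ of any norm $x$ satisfies $\delta\ge\lambda(D)$.*

**Proof.** Let $D'$ be a sub-isocrystal of dimension $r$, and let $\omega$ generate $\bigwedge^rD'$. By (b) and (c),
$$-\deg D'\ \ge\ \big|\operatorname{inv}\big(x|_{D'},(\Phi x)|_{D'}\big)\big|\ =\ (\textstyle\bigwedge^rx)(\omega)-(\bigwedge^r\Phi x)(\omega).$$
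A basis splitting both $x$ and $\Phi x$ shows that $\bigwedge^rx\ge\bigwedge^r\Phi x+\delta_{[r]}$. We conclude by (0.1) and (c). ∎

Recall Chevalley's lemma, which holds because $O_L$ is complete: if the intersection of a decreasing sequence of lattices lies in a lattice $M$, then some term of the sequence lies in $M$.

**Lemma 1.2.** *Let $y_0\ge y_1\ge\cdots$ be norms on $D$, and let $y=\inf y_n$. Then $D'=\{y>-\infty\}$ is a subspace, on which $y$ is a norm. For any filtration $\mathcal F$, the function $\inf(y_n+\mathcal F)$ equals $y|_{D'}+\mathcal F|_{D'}$ on $D'$ and equals $-\infty$ outside $D'$.*

**Proof.** The first assertion is clear, and so is the inequality $y_n+\mathcal F\ge y|_{D'}+\mathcal F|_{D'}$ on $D'$.

Choose a basis $e_1,\dots,e_r$ of $D'$ splitting $y$ and $\mathcal F|_{D'}$, and complete it to a basis of $D$ splitting $\mathcal F$. For an integer $N\ge1$, let $z$ be the norm split by this basis with
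$$z(e_i)=y(e_i)+1/N\quad(i\le r),\qquad z(e_i)=-N\quad(i>r).$$
For $t\in\frac1N\mathbf Z$, the lattices $\{y_n\ge t\}$ decrease, and their intersection lies in $\{z\ge t+1/N\}$. Only $t$ modulo $\mathbf Z$ matters. Chevalley's lemma therefore gives one $n$ such that $\{y_n\ge t\}\subset\{z\ge t+1/N\}$ for all these $t$.

It follows that $y_n\le z$, and so $y_n+\mathcal F\le z+\mathcal F$. Now let $N\to\infty$ and use (1.1). ∎

**Proposition 1.3.** *Let $k$ be any perfect field. An admissible filtered isocrystal $D$ has a strongly divisible norm. If $D$ is integral, this norm can be taken integer-valued.*

**Proof.** We use induction on $d$. Choose an integer-valued norm $x_0$ and put
$$x_{n+1}=\min(x_0,\Phi x_n).$$
By (a), this sequence decreases. If $D$ is integral, its terms are integer-valued.

We claim that each $x_n$ agrees with $x_0$ on some non-zero vector. Otherwise, let $x_{n+1}$ be the first term that does not. Then $\Phi x_n=x_{n+1}\le x_n$. By (c) we get $x_{n+1}=x_n$, a contradiction.

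Thus none of the lattices $M_n=\{x_n\ge0\}$ lies in $\pi M_0$. By Chevalley's lemma, $\bigcap M_n\ne0$. Put $x'=\inf x_n$ and $D'=\{x'>-\infty\}$, so that $D'\neq0$.

Applying Lemma 1.2 $m$ times, we see that $\inf\Phi x_n$ is $-\infty$ outside $\varphi(D')$. On $\varphi(D')$ it equals $\varphi(x'+\mathcal F_1|_{D'}+\dots+\mathcal F_m|_{D'})$. Since $x'\le\inf\Phi x_n$, we obtain $D'\subset\varphi(D')$. So $D'$ is a sub-isocrystal, and $x'\le\Phi x'$ on $D'$. By (c), $\deg D'\ge0$. Admissibility gives $\deg D'=0$, and hence $\Phi x'=x'$.

If $D'=D$, we are done. Otherwise $D''=D/D'$ is admissible. By induction it has a strongly divisible norm $x''$, which is integer-valued in the integral case. It remains to glue $x'$ and $x''$.

Given norms $y'$ on $D'$ and $y''$ on $D''$, a linear section $s:D''\to D$ and an integer $N$, define a norm on $D$ by
$$[y',y'']_{s,N}(u'+su'')=\min\big(y'(u'),\,y''(u'')-N\big).$$
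For fixed $y'$ and $y''$, any two given sections yield the same norm once $N$ is large. If $s$ is compatible with $\mathcal F$, then (1.1) gives
$$[y',y'']_{s,N}+\mathcal F=[y'+\mathcal F,\ y''+\mathcal F]_{s,N}.$$
Finally, $\varphi[y',y'']_{s,N}=[\varphi y',\varphi y'']_{\varphi s\varphi^{-1},N}$. Computing $\Phi[x',x'']_{s,N}$ thus requires only finitely many changes of section. For large $N$ the result is $[\Phi x',\Phi x'']_{s,N}=[x',x'']_{s,N}$. ∎

**Proof of Theorem 1.** Necessity is Lemma 1.1, and sufficiency for $\delta=0$ is Proposition 1.3.

Let $k$ be algebraically closed and let $\delta\ge\lambda(D)$. By Dieudonné–Manin, $D$ has a rational structure over a finite unramified extension $F'$ of $F$ for which all sub-isocrystals are rational. Since $L$ has infinite transcendence degree over $F'$, there is a filtration $\mathcal F_{m+1}$ of type $\delta$ that is generic over $F'$. It is transverse to every sub-isocrystal ([FR], Lemmas 1.1 and 1.2), so
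$$t(\mathcal F_{m+1},D')=\delta_{[\dim D']}.$$
By (0.1), $(D,\varphi,\mathcal F_1,\dots,\mathcal F_{m+1})$ is admissible. Proposition 1.3 provides an integer-valued norm $x$ such that
$$x=\varphi(y+\mathcal F_{m+1}),\qquad\text{where } y=x+\mathcal F_1+\dots+\mathcal F_m.$$
For the original $m$ filtrations we have $\Phi x=\varphi y$. Therefore
$$\operatorname{inv}(x,\Phi x)=\operatorname{inv}(y+\mathcal F_{m+1},y)=\delta.\qquad ∎$$

For Theorem 2 we use two standard facts about complete CAT(0) spaces ([BH], II.2). The distance between two geodesics is a convex function. The nearest-point projection onto a non-empty closed convex subset exists, is unique, and is $1$-Lipschitz.

**Lemma 1.4.** *The map $\Phi:\mathcal N(D)\to\mathcal N(D)$ is $1$-Lipschitz.*

**Proof.** Since $\varphi$ is an isometry, it suffices to treat $x\mapsto x+\mathcal F$. For real $t\ge0$, let $t\mathcal F$ be obtained by multiplying the jumps of $\mathcal F$ by $t$. By (1.1), the maps $t\mapsto x+t\mathcal F$ and $t\mapsto y+t\mathcal F$ are geodesics.

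An inequality $y-c\le x\le y+c$ persists along these geodesics, so their distance is bounded. A bounded convex function on $[0,\infty)$ is non-increasing. ∎

**Lemma 1.5.** *Let $X$ be a complete CAT(0) space, and let $\Phi:X\to X$ be a $1$-Lipschitz map with a fixed point. The fixed set $X^\Phi$ is closed and convex; let $r$ be the projection onto it.*

*(i) If $Y\subset X$ is non-empty, closed and convex, and $\Phi(Y)\subset Y$, then $r(Y)\subset Y$.*

*(ii) Let $(X',\Phi',r')$ be another such triple. Let $f:X\to X'$ be a continuous map that takes constant-speed geodesics to constant-speed geodesics and satisfies $f\Phi=\Phi'f$. Then $fr=r'f$.*

**Proof.** The convexity of $X^\Phi$ follows from the uniqueness of geodesics.

(i) Let $P$ be the projection onto $Y$. If $c$ is fixed, then $\Phi P(c)\in Y$ and $d(c,\Phi P(c))\le d(c,P(c))$. Hence $P(c)$ is fixed as well. For $y\in Y$, the fixed point $P(r(y))$ satisfies $d(y,P(r(y)))\le d(y,r(y))$. It therefore equals $r(y)$.

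(ii) The graph of $f$ is closed and convex in $X\times X'$, and it is stable under $\Phi\times\Phi'$. The projection onto the fixed set of $\Phi\times\Phi'$ is $r\times r'$. By (i), this projection preserves the graph. ∎

**Proof of Theorem 2.** The first assertion follows from Proposition 1.3 and Lemmas 1.4 and 1.5.

Consider the map $\mathcal N(D)\times\mathcal N(D')\to\mathcal N(D\otimes D')$. If $(e_i)$ splits $x$ and $(e'_j)$ splits $x'$, then $(e_i\otimes e'_j)$ splits $x\otimes x'$, with values $x(e_i)+x'(e'_j)$. So the map is Lipschitz and preserves constant-speed geodesics. By (1.1) it commutes with $\Phi$. In particular, $\Phi$ has a fixed point on the target, and Lemma 1.5 (ii) applies.

Direct sums, duals, exterior powers, symmetric powers and isomorphisms are also linear in splitting bases. The same argument applies to each of them. ∎

## 2 – Proofs of Theorems 3 and 4

In this section $k$ is algebraically closed. We use the following standard description of $\mathcal B$ (see [C2]).

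Identify the apartment of $T$ with $\mathfrak a$, the origin being the point defined by $G(O_L)$. Let $V$ be a representation of $G_F$ with a $G$-stable $O_F$-lattice. There is a $G(L)\rtimes\langle\sigma\rangle$-equivariant map $\mathcal B\to\mathcal N(D_V)$. It sends $a\in\mathfrak a$ to the norm that is split by an integral basis of weight vectors and takes the value $\langle\chi,a\rangle$ on those of weight $\chi$. For a faithful representation of $G$ over $O_F$, this map identifies $\mathcal B$ with a closed convex subset of $\mathcal N(D_V)$.

Any two points of $\mathcal B$ can be written $ga$ and $ga'$ with $a,a'\in\mathfrak a$. Their invariant $\operatorname{inv}(ga,ga')$ is the dominant conjugate of $a-a'$. Any point and any $G$-filtration can be written $ga$ and $g\mathcal F_\mu$, and then
$$ga+g\mathcal F_\mu=g(a+\mu).\tag{2.1}$$
If $\mu\in X_*(T)$, translation by $\mu$ on $\mathfrak a$ is the action of $\mu(\pi)^{-1}$. The maps $\mathcal B\to\mathcal N(D_V)$ commute with $\Phi$. They take a point of defect $\delta$ to a norm whose defect has entries $\langle\chi,\delta\rangle$.

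**Lemma 2.1.** *The Harder–Narasimhan filtrations of the $D_V$ form a $G$-filtration, and its dominant type $\eta$ is $\sigma$-invariant.*

This is the tensor product theorem of Faltings [Fa] and Totaro [To] in our setting. We deduce it from §1.

**Proof.** A filtered isocrystal is semistable of slope $s$ if and only if it has a norm with $\Phi x=x+s$. Indeed, if it is semistable, append the filtration with the single jump $-s$ and apply Proposition 1.3. The converse is Lemma 1.1.

It follows that tensor products and duals of semistable objects are semistable, of the expected slopes. Each $\mathcal F_j$ can be split simultaneously with the Harder–Narasimhan filtration, so passing to graded pieces commutes with tensor products. Hence the Harder–Narasimhan filtration is compatible with tensor products and duals.

This filtration is functorial. It is exact in $V$ because representations of $G_F$ are semisimple. Such a filtration is defined by a rational cocharacter over $L$ ([Sa], IV.2). Since it is stable under $b\sigma$, its type is $\sigma$-invariant. ∎

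The element $\lambda$ of §0 is $-w_0\eta$.

Let $\chi$ be a dominant $\sigma$-invariant character of $T$. As $G_F$ is quasi-split, the absolutely irreducible representation $V_\chi$ of highest weight $\chi$ is defined over $F$. Its lowest weight is $w_0\chi$. Averaging over $\sigma$, we see that $\bar\delta\ge\lambda$ is equivalent to
$$\langle w_0\chi,\delta\rangle\le\langle w_0\chi,\lambda\rangle\quad\text{for all dominant $\sigma$-invariant }\chi.\tag{2.2}$$

**Proof of Theorem 3.** Suppose that some point has defect $\delta$. Apply Lemma 1.1 to $D_{V_\chi}$ and compare the smallest entries. This gives (2.2).

Conversely, assume (2.2). We may replace $(b,\mathcal F_j)$ by $(hb\sigma(h)^{-1},h\mathcal F_j)$ for any $h\in G(L)$. So we may suppose that $b$ is decent ([Ko], §4; [RZ], Chapter 1). There is then a finite unramified extension $F'$ of $F$ such that, for every $V$, all the sub-isocrystals of $D_V$ are defined over $F'$.

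Enlarge $F'$ so that it splits $G$. The variety $G_{F'}$ is then rational, so there is a point $g\in G(L)$ that is generic over $F'$. Put
$$\mathcal F_{m+1}=g\,\mathcal F_{\sigma^{-1}\delta}.$$
Let $\eta'$ be the type given by Lemma 2.1 for the $m+1$ filtrations. We claim that $\eta'=0$.

Suppose not. Choose a rational scalar product on $\mathfrak a$ that is invariant under $\sigma$ and the Weyl group. It identifies a positive multiple of $\eta'$ with a dominant $\sigma$-invariant character $\chi$. By the Cauchy–Schwarz inequality, $\chi$ is the only weight of $V_\chi$ on which $\eta'$ attains its maximum. So the first Harder–Narasimhan step of $D_{V_\chi}$ is a line $\ell$, and its degree for the $m+1$ filtrations is $\langle\chi,\eta'\rangle>0$.

The line $\ell$ is a sub-isocrystal, so it has an $F'$-rational generator $u$. The lowest weight coordinate of $h^{-1}u$ is a regular function of $h\in G_{F'}$. This function is non-zero, because $V_\chi$ is absolutely irreducible, and so it does not vanish at $g$. Therefore
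$$t(\mathcal F_{m+1},\ell)=\langle w_0\chi,\sigma^{-1}\delta\rangle=\langle w_0\chi,\delta\rangle.$$
By (0.1), the degree of $\ell$ for the first $m$ filtrations is at most $-\langle w_0\chi,\lambda\rangle$. By (2.2), its degree for all $m+1$ filtrations is thus $\le0$. This contradiction proves the claim.

Take $V$ faithful. With its $m+1$ filtrations, $D_V$ is admissible. By Proposition 1.3, the map
$$\Psi(x)=b\sigma(x+\mathcal F_1+\dots+\mathcal F_{m+1})\tag{2.3}$$
has a fixed point in $\mathcal N(D_V)$. It preserves the closed convex subset $\mathcal B$. By Lemmas 1.4 and 1.5 (i), it has a fixed point $x\in\mathcal B$.

Put $y=x+\mathcal F_1+\dots+\mathcal F_m$. Then
$$\operatorname{inv}(x,\Phi x)=\operatorname{inv}\big(b\sigma(y+\mathcal F_{m+1}),\,b\sigma y\big)=\sigma\operatorname{inv}(y+\mathcal F_{m+1},y)=\delta.\qquad ∎$$

**Proof of Theorem 4.** (i) We have just seen that the map $\Psi$ of (2.3) has a fixed point $x\in\mathcal B$, and that all its fixed points in $\mathcal B$ have defect $\delta$. Let $C$ be the facet containing $x$.

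By (2.1), on the closure of any facet the map $y\mapsto y+\mathcal F_j$ agrees with the action of a conjugate of $\mu_j(\pi)^{-1}$. Here we put $\mu_{m+1}=\delta$. Hence $\Psi$ agrees on $\bar C$ with $h\sigma$ for some $h\in G(L)$ satisfying
$$\kappa(h)=\kappa(b)-\sum_{j\le m}\mu_j^\natural-\delta^\natural=0.$$
Such an $h$ preserves the types of facets. So does $\sigma$, because $G$ is split. As $h\sigma$ fixes $x$, it stabilizes $C$, and it therefore fixes $\bar C$ pointwise. Every vertex of $\bar C$ thus has defect $\delta$.

(ii) After conjugation we may suppose that $x\in\mathfrak a$. The stabilizer of $x$ in the affine Weyl group is a finite reflection group of rank $\dim\mathfrak a$. A Coxeter element of this group has $x$ as its only fixed point in $\mathfrak a$. Represent it by an element $n\in G(F)$ that normalizes $T$ and has $\kappa(n)=0$. Put
$$b=n\,\mu(\pi),\qquad\mathcal F=\mathcal F_\mu.$$
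Then $\kappa(b)=\mu^\natural$, and $\Phi$ acts on $\mathfrak a$ as $n$. So $x$ has defect $0$, and $\lambda=0$ by Theorem 3.

Let $y$ lie in a closed chamber containing $x$. By the Bruhat decomposition of the reductive quotient of the parahoric subgroup at $x$, we can write $y=uy'$. Here $y'\in\mathfrak a$, and $u$ is a product of elements of positive root groups, each of which fixes $x$.

Since $\mu$ is dominant and regular, $\mu(\pi)u\mu(\pi)^{-1}$ lies in the pro-unipotent radical of this parahoric subgroup. It therefore fixes $y'$. As $u$ preserves $\mathcal F$, we get
$$y+\mathcal F=u\,\mu(\pi)^{-1}y'=\mu(\pi)^{-1}y',\qquad\text{so that}\qquad\Phi y=ny'\in\mathfrak a.$$
If $y$ is fixed, it follows that $y\in\mathfrak a$, and then that $y=x$. Thus $x$ is isolated in the fixed set. This set is convex, so it is $\{x\}$. ∎

## 3 – Further remarks

a) Norms cannot be replaced by lattices in Theorem 2. Let $k$ be algebraically closed, and take $D=Le_1\oplus Le_2$ with its standard symplectic form. Put $\varphi e_1=e_2$ and $\varphi e_2=-e_1$, and let $\mathcal F$ have jump $1$ on $e_1$ and jump $-1$ on $e_2$.

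This is the example of Theorem 4 (ii) for $SL_2$. The only self-dual strongly divisible norm is split by $e_1,e_2$, with values $-\frac12$ and $\frac12$. So $D$ contains self-dual lattices, but none of them is strongly divisible. Consequently, no rule that assigns a strongly divisible lattice to every lattice can commute with both duality and isomorphisms.

b) In Theorem 1, the hypothesis on $k$ serves only to provide a filtration transverse to all the sub-isocrystals. The theorem therefore holds over any perfect field when $D$ has finitely many sub-isocrystals. An example is the situation of Remark 2) of §0, when $\varphi^f$ has distinct eigenvalues. Some hypothesis is needed: if $L=F$, $\varphi=\mathrm{id}$ and $m=0$, every lattice has defect $0$.

c) Suppose that $\lambda=0$ in Theorem 3. By Lemma 1.5, the projection $r$ of Theorem 2 preserves $\mathcal B$ and commutes with all the maps $\mathcal B\to\mathcal N(D_V)$. We obtain a retraction of $\mathcal B$ onto its strongly divisible points that does not depend on the choice of a faithful representation.

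## Bibliography

[BH] M. Bridson, A. Haefliger: Metric spaces of non-positive curvature. Grundlehren Math. Wiss. **319**, Springer, 1999

[BM] C. Breuil, A. Mézard: Multiplicités modulaires et représentations de $GL_2(\mathbf Z_p)$ et de $\mathrm{Gal}(\bar{\mathbf Q}_p/\mathbf Q_p)$ en $\ell=p$. Duke Math. J. **115** (2002), 205–310

[BT] F. Bruhat, J. Tits: Schémas en groupes et immeubles des groupes classiques sur un corps local. Bull. Soc. Math. France **112** (1984), 259–301

[C1] C. Cornut: Mazur's inequality and Laffaille's theorem. arXiv:1509.00574

[C2] C. Cornut: Filtrations and buildings. Mem. Amer. Math. Soc. **266** (2020)

[Fa] G. Faltings: Mumford-Stabilität in der algebraischen Geometrie. Proc. ICM Zürich 1994, 648–655

[FR] J.-M. Fontaine, M. Rapoport: Existence de filtrations admissibles sur des isocristaux. Bull. Soc. Math. France **133** (2005), 73–86; arXiv:math/0204293, whose numbering we follow

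[G] Q. Gashi: On a conjecture of Kottwitz and Rapoport. Ann. Sci. Éc. Norm. Supér. **43** (2010), 1017–1038

[H] X. He: Kottwitz–Rapoport conjecture on unions of affine Deligne–Lusztig varieties. Ann. Sci. Éc. Norm. Supér. **49** (2016), 1125–1141

[Ka] N. Katz: Slope filtration of $F$-crystals. Astérisque **63** (1979), 113–163

[KLM] M. Kapovich, B. Leeb, J. Millson: Polygons in buildings and their refined side lengths. Geom. Funct. Anal. **19** (2009), 1081–1100

[Ko] R. Kottwitz: Isocrystals with additional structure. Compositio Math. **56** (1985), 201–220

[KR] R. Kottwitz, M. Rapoport: On the existence of $F$-crystals. Comment. Math. Helv. **78** (2003), 153–184

[L] G. Laffaille: Groupes $p$-divisibles et modules filtrés: le cas peu ramifié. Bull. Soc. Math. France **108** (1980), 187–206

[RZ] M. Rapoport, Th. Zink: Period spaces for $p$-divisible groups. Ann. of Math. Studies **141**, Princeton, 1996

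[Sa] N. Saavedra Rivano: Catégories tannakiennes. Lecture Notes in Math. **265**, Springer, 1972

[ST] P. Schneider, J. Teitelbaum: Banach–Hecke algebras and $p$-adic Galois representations. Doc. Math., Extra Vol. (2006), 631–684

[To] B. Totaro: Tensor products in $p$-adic Hodge theory. Duke Math. J. **83** (1996), 79–104

[W] J.-P. Wintenberger: Existence de $F$-cristaux avec structures supplémentaires. Adv. Math. **190** (2005), 196–224
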